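# Contest Network Formation When Players Foresee the Fight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical players first choose whom to attack and then divide costly effort among the resulting bilateral Tullock contests. Each player foresees how her choice of targets changes equilibrium efforts throughout the network. We determine all stable networks of this two-stage game in every sufficiently large population, for any contest exponent in $(0,1]$ and any power cost with exponent in $(1,2]$. A stable network has a possibly empty set of victims, each of whom is attacked by everyone outside that set, and it has no other links. Such a network is stable if and only if the number of victims is below a threshold, which we compute up to a vanishing error. With lottery contests and quadratic costs, $v$ victims among $n$ players are stable exactly when $n\ge 10v-6$. The proofs rest on comparative statics that hold on every graph.

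**Key Words:** network formation; conflict network; Tullock contest; subgame perfection.

**JEL:** D85; D74; C72.

## 1 Introduction

A party that opens a new dispute changes all of its other disputes. Its resources become scarcer, its old opponents react, and their opponents react in turn. A rational litigant or state should take these reactions into account when choosing its enemies. This paper asks which networks of contests arise when everyone does so.

Franke and Öztürk (2015) introduced the game of bilateral contests on a fixed network. Huremović (2021) made the network endogenous. Since equilibrium efforts have no closed form, he assumed *limited farsightedness*: a player expects a new target to defend herself and ignores all further adjustments. He found that a non-empty stable network must be complete multipartite, with attackers, victims, and possibly several classes of hybrids who are both. He gave sufficient conditions for two classes in a benchmark case. He regarded anticipation of all adjustments as too complex and did not characterize stability under it.

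We solve the model with full anticipation for large populations. Players declare their targets, the network is observed, and the contests are played. Our main result (Proposition 3) is a necessary and sufficient condition for stability. Either there is peace, or a large majority attacks every member of a small minority. There are no hybrids, no separate feuds, and no fights among victims. The limiting share of victims is below $1/(1+e^2)$ for all the parameters we consider. In the benchmark of lottery contests and quadratic costs, their number is at most $(n+6)/10$.

The difficulty is that a link must be valued on an arbitrary graph. We prove two results that need no assumption on the graph or its size. First, the weaker side of any contest gains when that contest ends, after all reactions are counted. Second, a player who is stronger than all her opponents gains when a copy of her joins the attack. We then show that if two attackers in a large network have different targets, some attacker has a profitable deviation.

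### 1.1 Related work

Existence and uniqueness of equilibrium on a given network are studied by Franke and Öztürk (2015) and, much more generally, by Xu, Zenou and Zhou (2022). The latter paper and Cortes-Corrales and Gorny (2024) examine how shocks propagate. König et al. (2017) estimate a model with alliances and enmities. Dziubiński, Goyal and Vigier (2016) survey the field.

The closest paper is Huremović (2021). We take from it the payoff function (with power specifications and no draws), the notion of strength, and the idea of describing equilibrium through total efforts. Our stability concept is different, and we do not use its characterization. Hiller (2017) also lets players create hostile links unilaterally and obtains groups of unequal size, but strength in his model comes from allies. Jackson and Nei (2015) study alliances that deter war.

Unilateral link formation follows Bala and Goyal (2000). Our energy estimate is a differential form of the diagonal concavity of Rosen (1965), which Franke and Öztürk applied to this game. Letting one vertex copy another is the symmetrization of Zykov (1949), and Huremović uses such a deviation under limited farsightedness. What is new here is control of the whole equilibrium response to these deviations.

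Section 2 presents the model and Section 3 the characterization. Section 4 gives comparative statics, Section 5 discusses the assumptions, and Section 6 concludes. Proofs are in Appendix A.

## 2 Model

### 2.1 Setup

Let $N=\{1,\dots,n\}$. In the first stage each player $i$ chooses a set of targets $T_i\subseteq N\setminus\{i\}$. The network $G$ contains the link $ij$ if $j\in T_i$ or $i\in T_j$. Thus one party suffices to start a contest, and peace requires both. We write $N_i$ for the set of opponents of $i$.

In the second stage players observe $G$ and choose efforts $s_{ij}\ge0$ for $j\in N_i$. Player $i$ receives
$$
\sum_{j\in N_i}\frac{s_{ij}^\gamma-s_{ji}^\gamma}{s_{ij}^\gamma+s_{ji}^\gamma}-w_i^\alpha,\qquad w_i=\sum_{j\in N_i}s_{ij},
$$
where $0/0=0$.

**Assumption 1.** $0<\gamma\le1$ and $1<\alpha\le2$.

The *benchmark* is $\gamma=1$, $\alpha=2$. We put
$$
q=\frac{\alpha}{\alpha-1},\qquad p=\frac q\gamma,\qquad \kappa=\frac{2\gamma}{\alpha},
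$$
so that $2\le q\le p$ and $\kappa p=2q-2$.

### 2.2 Stable networks

The second stage has a unique pure equilibrium (Proposition 1). Let $\Pi_i(G)$ be the payoff of $i$ in it.

**Definition 1.** A profile $(T_i)$, and its network, is *stable* if no player can raise $\Pi_i$ by changing $T_i$, and no two players target each other.

The first condition is subgame perfection in pure strategies. The second would follow from any positive cost of declaring a target. It removes the coordination failure in which two players stay in a contest that neither wants.

## 3 Analysis

### 3.1 Preliminary considerations

Define
$$
\tau(t)=\tanh(t/2),\qquad g(t)=\tfrac14\bigl(1-\tau(t)^2\bigr).
$$
Given numbers $(u_i)$, write $\tau_{ij}=\tau(u_j-u_i)$ and $g_{ij}=g(u_j-u_i)$. The next proposition restates known facts in convenient coordinates.

**Proposition 1.** *On every graph the second stage has a unique pure equilibrium. It corresponds to the unique solution of*
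$$
C_i=e^{pu_i}=\sum_{j\in N_i}g_{ij}\qquad(N_i\neq\emptyset).\tag{1}
$$
*Player $i$ earns $\tau_{ij}$ in contest $ij$ and pays the cost $\kappa C_i$, so $\Pi_i=\sum_{j\in N_i}\tau_{ij}-\kappa C_i$.*

We call $C_i$ the *load* of $i$ and $u_i$ her *index*. Isolated players have load zero. A player with a lower load is *stronger*.

**Proposition 2.** *For every graph $G$ and every link $ij\in G$,*
$$
\Pi_i(G)-\Pi_i(G-ij)=g_{ij}\,\bigl[\,2\sinh(u_j-u_i)-\lambda\,\bigr],\tag{2}
$$
*where $g_{ij}$, $u$ and $C$ are evaluated at $G$, and the number $\lambda$ satisfies*
$$
0<\lambda\le10,\qquad \lambda\ge\frac{2\,(1-g_{ij}/C_i)}{5(p+1)}.
$$

The first term in (2) equals the revenue $\tau_{ij}$. The price $\lambda$ collects the cost of effort and all reactions in the network. It is always positive, so ending a contest strictly benefits the weaker side, and benefits both sides if they are equally strong.

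**Corollary 1.** *A player whose targets are a best reply is strictly stronger than each of her targets who does not target her.*

In a stable network, call a player an *attacker* if nobody targets her. All opponents of an attacker are weaker than she is, and every player of minimal load is an attacker.

**Lemma 1.** *Suppose all opponents of $i$ in $G$ are weaker than $i$. Let $G^{+i}$ be obtained by adding a new player with the same opponents as $i$. Then $\Pi_i(G^{+i})\ge\Pi_i(G)$, strictly if $N_i\ne\emptyset$.*

### 3.2 Stable networks

The function
$$
\chi(t)=(p-\tau(t))\sinh t=p\sinh t-\cosh t+1
$$
is strictly increasing. Define $t^*>0$ by $\chi(t^*)=q$, and put
$$
\tau^*=\tau(t^*),\qquad R^*=e^{pt^*},\qquad
\xi=\frac{pR^*}{2(p-\tau^*)}+\frac{\tau^*(p-\tau^*)}{(p+\tau^*)(p-\tanh t^*)}.
$$

**Proposition 3 (main result).** *Under Assumption 1 there exist $n_0=n_0(\gamma,\alpha)$ and real numbers*
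$$
v^*(n)=\frac{n+\xi}{1+R^*}+O(1/n)
$$
*such that the following holds for all $n\ge n_0$. A profile is stable if and only if there is a set $V\subset N$ with $0\le|V|\le v^*(n)$ such that*
$$
T_i=V\ \text{ for } i\notin V,\qquad T_i=\emptyset\ \text{ for } i\in V.
$$

In the benchmark $e^{t^*}=3$, $\tau^*=1/2$, $R^*=9$ and $\xi=25/4$. The condition on $v=|V|$ reads $10v\le n+25/4+o(1)$, which gives the following.

**Corollary 2.** *In the benchmark, for all large $n$, the stable networks are exactly the empty network and the complete bipartite networks $K_{n-v,v}$ with $1\le v\le (n+6)/10$.*

Necessity is proved in two cases. If some player has a bounded load, the players with bounded loads form a graph of bounded degree among themselves. If that graph had a link, a distant attacker would gain by imitation, by Lemma 1.

If all loads are large, each attacker targets roughly those players whose index exceeds a cutoff, and the cutoffs nearly coincide. Attackers might still disagree about marginal targets. But an attack weakens its target, which makes that target more attractive, and we show that this effect outweighs all feedback.

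In both cases all attackers have the same targets. The victims are then too similar in strength to profit from fighting each other. The threshold $v^*$ is the point at which an attacker prefers to spare one victim.

## 4 Comparative statics

Let $x^*=1/(1+R^*)$ be the largest limiting share of victims.

**Proposition 4.**

1. *$x^*<1/(1+e^2)$.*
2. *$x^*$ is strictly increasing in $\alpha$ and tends to $0$ as $\alpha\to1$.*
3. *If $\alpha=2$, then $R^*=\bigl(\frac{2+\gamma}{2-\gamma}\bigr)^{2/\gamma}$, and $x^*$ decreases from $1/(1+e^2)$ to $1/10$ as $\gamma$ rises from $0$ to $1$.*

Convex costs are what allow a majority to weaken a victim, so the share of victims vanishes as costs become linear. With quadratic costs the decisiveness of contests hardly matters: $x^*$ stays between 10 and 12 percent.

In the benchmark network with the most victims, attackers win about three contests in four. By Proposition 1, to leading order each attacker earns $n/32$, each victim loses $99n/160$, and the total cost of effort is $27n^2/800$.

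## 5 Discussion

Anticipation changes the price of a contest. If opponents' efforts are held fixed, the effort spent on link $ij$, valued at marginal cost, is worth $2\gamma g_{ij}$. When all loads are large, Lemma 4 shows that an attacker with foresight instead uses the price $2\gamma g_{ij}/(1-\bar\tau_i/p)$, where $\bar\tau_i>0$ is her average advantage. The price is higher because another contest weakens her, and her victims then resist more.

The result has limits. Propositions 1 and 2 and Lemma 1 hold for every $n$, but we do not compute $n_0$ and make no claim about the classification below it. We exclude draws and costs more convex than quadratic; the inequality $q\ge2$ is used in the proof of Proposition 2. Players foresee all changes in efforts, but the network is chosen only once. Farsightedness about later changes of links, as in Herings, Mauleon and Vannetelbosch (2009), is a separate question.

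## 6 Conclusion

Contest network formation remains tractable when players anticipate the full equilibrium response. In large populations the only stable alternative to peace is an attack on a small minority by everyone else, and the maximal size of that minority is explicit. Heterogeneous players and alliances are natural next steps.

## Appendix A: Proofs

### Contest Game on a Given Network

We use the elementary relations
$$
\tau'=2g,\qquad g'=-\tau g,\qquad |g''|\le g,\qquad \tau=2g\sinh t,\qquad \tfrac14e^{-|t|}\le g\le\tfrac14 .
$$
The equation $\chi(t^*)=q$ reads $\tau^*(p-\tau^*)=\frac q2(1-\tau^{*2})$. Since $q\ge2$,
$$
\tau^*\ge1/p\quad(\text{with equality if }q=2),\qquad t^*>2/p.\tag{3}
$$

**Lemma 2.** *Let $z_l\ge0$ and $\beta_{lk}\ge0$ $(k\neq l)$, with $z_l+\sum_k\beta_{lk}>0$ for each $l$. The system*
$$
e^{pu_l}=z_l+\sum_k\beta_{lk}\,g(u_k-u_l)
$$
*has a unique solution, which is locally analytic in the coefficients.*

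**Proof.** The logarithm of the right side has slope in $(-1,1)$ with respect to $u_l$. So equation $l$ defines $u_l=F_l(u)$, with
$$
\frac{\partial F_l}{\partial u_k}=\frac{-\beta_{lk}g_{lk}\tau_{lk}}{pz_l+\sum_{k'}\beta_{lk'}g_{lk'}(p-\tau_{lk'})}.\tag{4}
$$
As $|\tau|<p-\tau$, the absolute row sums are below one. This gives uniqueness and allows the implicit function theorem to be applied.

Choose $U$ with $e^{pU}\ge z_l+\sum_k\beta_{lk}$ for all $l$. For large $L$ we have $e^{-pL}\le z_l+\frac14e^{-U-L}\sum_k\beta_{lk}$. Then $F$ maps the cube with sides $[-L,U]$ into itself, and Brouwer's theorem gives existence. ∎

**Proof of Proposition 1.** No effort is a best reply to zero effort on a link, so all equilibrium efforts are positive. Against positive efforts payoffs are concave, and the first-order conditions characterize equilibrium.

Let $P_{ij}$ be the winning probability and $g_{ij}=P_{ij}P_{ji}$. The conditions are $2\gamma g_{ij}=\alpha w_i^{\alpha-1}s_{ij}$. Summing over $j$ gives $w_i^\alpha=\kappa C_i$, where $C_i=\sum_jg_{ij}$. Dividing the two conditions of one link gives $P_{ij}/P_{ji}=(C_j/C_i)^{1/p}$. This is (1). Conversely, a solution of (1) defines efforts that satisfy the conditions. Now apply Lemma 2. ∎

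We record three tools.

*One player's response.* By (4), a player's index is a 1-Lipschitz function of her opponents' indices in the maximum norm. With those indices fixed, her own index rises when an opponent is added. Put
$$
\bar\tau_i=\frac1{C_i}\sum_{l\in N_i}g_{il}\tau_{il},\qquad \mu_i=\frac q{p-\bar\tau_i}\in\Bigl[\frac q{p+1},2\Bigr].
$$
We have $d\Pi_i=2\sum_lg_{il}\,du_l-2qC_i\,du_i$. By (4), the payoff of $i$ as a function of her opponents' indices therefore has partial derivatives
$$
\psi_{il}=2g_{il}(1+\mu_i\tau_{il}).\tag{5}
$$

*Bounded loads.* If $l$ and $k$ are linked and $C_l\le C_k\le K$, then $C_l\ge g_{lk}\ge\frac14(C_l/K)^{1/p}$. Hence
$$
C_l,\ C_k,\ g_{lk}\ \ge\ c(K)>0.\tag{6}
$$

*The response equation.* We interpolate between networks by giving players masses $m_l>0$ and outside loads $z_l\ge0$:
$$
C_l=e^{pu_l}=z_l+\sum_{k\in N_l}m_kg_{lk}.
$$
Players with zero load are omitted. The bound (6) remains true when all masses are at least one.

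Let the coefficients depend on a parameter $\theta$, and let $\delta=\dot u$. Then $M\delta=b$, where
$$
(M\delta)_l=p\,m_lz_l\delta_l+\sum_{k\in N_l}m_lm_kg_{lk}\bigl[(p-\tau_{lk})\delta_l+\tau_{lk}\delta_k\bigr],\qquad
b_l=m_l\Bigl(\dot z_l+\sum_{k\in N_l}\dot m_kg_{lk}\Bigr).
$$
Write $M=D+S$, where $D$ is diagonal. Then $m_lC_l\le D_l\le(p+1)m_lC_l$, and $S$ is skew-symmetric.

Put $\|b\|^2=\sum_lb_l^2/(m_lC_l)$. For any vectors with $M\delta=b$, the *energy* $E=b\cdot\delta=\sum_lD_l\delta_l^2$ satisfies
$$
\sum_lm_lC_l\delta_l^2\ \le\ E\ \le\ \|b\|^2\ \le\ (p+2)^2E.\tag{7}
$$
The middle inequality is Cauchy–Schwarz. For the last, $\|D\delta\|\le(p+1)\sqrt E$, and Cauchy–Schwarz in each row gives $\|S\delta\|\le\sqrt E$. In particular, if $m_l\ge1$,
$$
\Bigl|\tfrac{d}{d\theta}\sqrt{C_l}\Bigr|\le\tfrac p2\|b\|.\tag{8}
$$

Finally let $h(\tau)=\tau/(p-\tau)$. For $|\tau|<1$ we have $-\frac13<h(\tau)<1$.

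### Proofs of Claims from Section 3

**Proof of Proposition 2.**

*Step 1: a path from $G-ij$ to $G$.* Let $g_0$ be the value of $g_{ij}$ at $G$. On $G-ij$, with unit masses, set $z_i=z_j=\theta g_0$ for $0<\theta\le1$. At $\theta=1$ we recover the loads of $G$, and as $\theta\to0$ those of $G-ij$. Below, $k$ ranges over $N_i\setminus\{j\}$.

Here $b_i=b_j=g_0$ and the other entries of $b$ vanish. Since $C_i,C_j\ge\theta g_0$, we have $\|b\|^2\le1/(2\theta)$. By (8),
$$
\text{every }\sqrt{C_l}\text{ varies by at most }p\text{ along the path.}\tag{9}
$$

Row $l$ of $M\delta=b$ says that $\delta_l$ is a weighted average of the numbers $-h(\tau_{ll'})\delta_{l'}$, over the opponents $l'$ of $l$, and of $1/(p\theta)$ if $l\in\{i,j\}$. Hence $\max_l|\delta_l|$ is attained at $i$ or $j$ and is at most $1/(p\theta)$. It follows that $g_{ik}(\theta)\ge\theta^{2/p}g_{ik}(1)\ge\theta g_{ik}(1)$, and so
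$$
\omega:=\theta g_0/C_i(\theta)\le g_0/C_i(1).\tag{10}
$$

*Step 2: the adjoint system.* Let $P(\theta)=\sum_k\tau_{ik}-\kappa C_i$. The left side of (2) equals $\tau_{ij}+\int_0^1\dot P\,d\theta$. We have $\dot P=f\cdot\delta$, where
$$
f_k=2g_{ik},\qquad f_i=-2\sum_kg_{ik}-(2q-2)C_i,
$$
and the other entries vanish. Solve $M^{\mathsf T}y=f$ and put $Y=-y_i$. Then $\dot P=-g_0(Y-y_j)$, so (2) holds with
$$
\lambda=\int_0^1(Y-y_j)\,d\theta .
$$

Row $i$ of the adjoint system is
$$
pY=2q-2+\sum_k\frac{g_{ik}}{C_i}\bigl[\,2+\tau_{ik}(Y-y_k)\,\bigr],\qquad \sum_k\frac{g_{ik}}{C_i}=1-\omega.\tag{11}
$$
For $l\ne i$, row $l$ says that $y_l$ is a weighted average of the following numbers:

- $h(\tau_{ll'})y_{l'}$, for each opponent $l'\ne i$ of $l$;
- $0$, if $l=j$;
- $B_l=\dfrac{2+\tau_{il}Y}{p+\tau_{il}}=Y-\dfrac{pY-2}{p+\tau_{il}}$, if $l\in N_i\setminus\{j\}$.

Let $y^\pm=\max(0,\max_{l\ne i}\pm y_l)$ and $B^\pm=\max(0,\max_k\pm B_k)$. If $y^+>0$, a term $hy_{l'}$ with $h\ge0$ is less than $y^+$, and one with $h<0$ is at most $y^-/3$. So $y^+\le\max(B^+,y^-/3)$. The same holds with signs reversed, and therefore
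$$
y^\pm\le\max(B^\pm,B^\mp/3).\tag{12}
$$

*Step 3: lower bound.* Suppose $Y\le0$. By (12), $|y_k|\le2-Y$, so each bracket in (11) is at least $2Y$. Then $pY\ge2+2Y$, which is impossible. Thus $Y>0$, and $B^-\le\max(0,Y-2)$.

Suppose $pY<2$. Then $Y<1$, $B^-=0$ and $B^+\le2-Y$. By (12), $|Y-y_k|\le2$, and (11) gives $pY\ge2$, a contradiction. Thus $pY\ge2$, and consequently $B^+\le Y$ and $y^+\le Y$.

If $Y\le6/5$, then $y^-\le Y/3$ and each bracket in (11) is at least $2-4Y/3\ge2/5$. Hence
$$
pY-2\ge\tfrac25(1-\omega),
$$
which is also true if $Y>6/5$. By (12), $y_j$ is at most the largest of $0$, $(Y-2)/3$ and the $B_k$. Therefore
$$
Y-y_j\ge\frac{2(1-\omega)}{5(p+\sigma)}\qquad\text{whenever }\sigma\ge0\text{ and all }\tau_{ik}\le\sigma.\tag{13}
$$
Taking $\sigma=1$ and using (10) gives the stated lower bound. It is positive unless $j$ is the only opponent of $i$. In that case $Y=\kappa$ and $y_j=0$, so $\lambda=\kappa>0$.

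*Step 4: upper bound.* Among the players $l\neq i$ with $u_l\ge u_i$, take one minimizing $y_l$, and suppose $y_l<0$. In her average, a term with $h\ge0$ comes from another such player and exceeds $y_l$. Also $B_l>0$ if it occurs, and terms with $h<0$ are at least $-Y/3$. So $y_l\ge-Y/3$.

Together with $y^+\le Y$, this gives $\tau_{ik}(Y-y_k)\le4Y/3$ for every $k$. By (11), $Y\le 2p/(p-4/3)\le6$. Then $y^-\le4$ by (12), and $\lambda\le10$. ∎

Corollary 1 follows, since the player could delete the link in question.

**Proof of Lemma 1.** Assume $N_i\neq\emptyset$ and give $i$ the mass $\theta\in[1,2]$. At $\theta=2$ the solution is that of $G^{+i}$. Here $b_l=g_{il}$ for $l\in N_i$, and $b_l=0$ otherwise.

Let $Z=\max_{l\ne i}|\delta_l|$, so that $|\delta_i|\le Z$ and $Z>0$. For $l\ne i$, $\delta_l$ is a weighted average of terms $-h\delta_{l'}$ with $l'\ne i$ and, if $l\in N_i$, of $(1/\theta-\tau_{li}\delta_i)/(p-\tau_{li})$. Hence
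$$
(p-\tau)Z\le|1/\theta-\tau\delta_i|\qquad\text{for some }\tau\in(-1,1).
$$
The expression inside the absolute value is nonnegative, since otherwise the right side would be less than $Z$. Thus $2Z-\tau(Z-\delta_i)\le1/\theta$, which implies $Z+\delta_i\le1/\theta$.

Integrating, each $u_l-u_i$ falls by at most $\log2$, and $u_i$ rises by at most $\frac12\log2$. So along the path
$$
\tau_{il}\ge-\tfrac13\quad(l\in N_i),\qquad \|b\|^2\le C_i(\theta)\le2^{p/2}C_i(1).\tag{14}
$$

Put $\Lambda_l=1+\mu_i\tau_{il}\in[\frac13,3]$ for $l\in N_i$, and $\Lambda_l=1$ otherwise. By (5), $\dot\Pi_i=2\sum_l\Lambda_l\delta_l(M\delta)_l$. Grouping by links,
$$
\dot\Pi_i=2\sum_{lk\in G}m_lm_kg_{lk}\Bigl[\Lambda_l(p-\tau_{lk})\delta_l^2+\Lambda_k(p+\tau_{lk})\delta_k^2+(\Lambda_l-\Lambda_k)\tau_{lk}\delta_l\delta_k\Bigr].
$$
The first two terms sum to at least $2\sqrt{3\Lambda_l\Lambda_k}\,|\delta_l\delta_k|$. Also $|\Lambda_l-\Lambda_k|\le\frac83\sqrt{\Lambda_l\Lambda_k}$. The third term is therefore at most $4/5$ of the sum of the first two in absolute value, and
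$$
\dot\Pi_i\ge\tfrac2{15}E>0.\tag{15}
$$
∎

From now on we consider sequences of networks with $n\to\infty$. Estimates are uniform over players, and $c$ denotes a positive constant independent of $n$. Say that a sequence of stable networks has **property (S)** if, for large $n$:

- every member of the set $A$ of attackers has neighborhood $V=N\setminus A$;
- if $V\neq\emptyset$, the loads in $V$ tend to infinity and $u_l-u_A\ge t^*-o(1)$ for $l\in V$, where $u_A$ is the common index of the attackers.

**Lemma 3.** *A sequence of stable networks whose minimal load is bounded has property (S).*

**Proof.** *Step 1: light and heavy players.* By (2) and (9), for every $K$ there is a $K'$ such that a player with load at most $K$ gains from adding a link to any player with load at least $K'$. A stable network contains all such links.

So a player of minimal load $C_*$ is linked to everyone whose load is at least some constant $K_1$. All loads are below $n$, so (1) bounds her degree by $4C_*^{1-1/p}n^{1/p}=o(n)$. Hence $n-o(n)$ players have load below $K_1$. They are all linked to every player with load at least some $K_2>K_1$.

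Call the latter players *heavy* and all others *light*. By (6), the smallest heavy load tends to infinity. So for large $n$ every light player is linked to every heavy one. Again by (6), the graph $L$ induced on the light players has bounded degree. It suffices to show that $L$ has no links.

*Step 2: there are many light attackers.* Consider a chain of light players in which each targets the next. An intermediate player $i$ with target $j$ has $1-g_{ij}/C_i\ge c$, by (6) applied to her incoming link. By Proposition 2, $u_j-u_i$ is bounded below by a positive constant. The indices in the chain are bounded, so its length is bounded.

Only light players target light players. Hence each light player is within bounded $L$-distance of a light attacker, and the number of light attackers tends to infinity.

Suppose $L$ has a link along a subsequence. Then some attacker $i$ has a light target. Choose a light attacker $j$ whose $L$-distance from $i$ tends to infinity.

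*Step 3: imitation.* Let $G'$ result when $j$ replaces her targets by those of $i$. Identifying the deviator with the copy of $i$, $G'$ is $G^{+i}$ with the original $j$ removed.

Only boundedly many links distinguish $G'$ from $G$. By (8), (9) and (14), each $\sqrt{C_l}$ in $G'$ or $G^{+i}$ is within $O(1)$ of its value in $G$. So light players, including the copy, have bounded loads in both networks. The difference $\Delta_l$ between the indices of $l$ in the two networks is $o(1)$ for heavy $l$.

Let $l$ be a light player who has a light opponent and is at $L$-distance at least three from $j$. By (6), she and her light opponents have bounded indices in both networks. Her function $F_l$ is the same in both. So (4) gives
$$
|\Delta_l|\le\rho\max_{k\in N_l\text{ light}}|\Delta_k|+o(1)
$$
with a constant $\rho<1$. Iterating outward from $i$ gives $\Delta_l=o(1)$ on $N_i$. By (5), the deviator earns $\Pi_i(G^{+i})+o(1)$.

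Along the path in Lemma 1, the light target $l$ of $i$ has $g_{il}^2/C_l\ge c$. By (7) and (15), the gain from the copy is bounded away from zero. Stability thus implies
$$
\Pi_j(G)\ge\Pi_i(G)+c-o(1).
$$
The same argument with $i$ and $j$ exchanged, using only the weak inequality of Lemma 1, gives $\Pi_i(G)\ge\Pi_j(G)-o(1)$. This is a contradiction. ∎

**Lemma 4.** *Suppose the minimal load $C_*$ tends to infinity. Let $i$ have only weaker opponents, and suppose she cannot gain by adding or deleting one link. Put $t_i=\operatorname{arsinh}\mu_i$ and $\zeta_i=u_i+t_i$. Then for each such change $\lambda=2\mu_i+o(1)$ in (2), and*
$$
u_l\ge\zeta_i-o(1)\ \ (l\in N_i),\qquad u_l\le\zeta_i+o(1)\ \ (l\notin N_i),\qquad t_i\ge t^*-o(1).
$$

**Proof.** Use the path from the proof of Proposition 2. By (9), all indices move by $o(1)$. As the opponents of $i$ are weaker, $\sum_kg_{ik}^2/C_k=O(1)$. By (7),
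$$
\sum_kg_{ik}|\delta_k|=O(\|b\|)=O(g_0/\sqrt{C_*}).
$$
Row $i$ of $M\delta=b$ now gives $C_i(p-\bar\tau_i)\delta_i=g_0(1+o(1))$. Hence $\dot P=-g_0(2\mu_i+o(1))$.

The cutoff statements follow from (2). They imply $\bar\tau_i\ge\tau(t_i)-o(1)$, so
$$
q=(p-\bar\tau_i)\sinh t_i\le\chi(t_i)+o(1).
$$
∎

**Lemma 5.** *A sequence of stable networks whose minimal load $C_*$ tends to infinity has property (S).*

**Proof.** Let $j$ have minimal load and let $i$ be another attacker. They are not linked, so $u_j\le u_i\le\zeta_j+o(1)$. Call the members of $N_i\triangle N_j$ *private* opponents.

*Step 1: $u_i-u_j=o(1)$ and $\mu_i-\mu_j=o(1)$.* In this step we keep all opponents' indices fixed.

If neither neighborhood contains the other, Lemma 4 puts $\zeta_i$, $\zeta_j$ and all private indices within $o(1)$ of each other. In the equation of the attacker with fewer private opponents, replace them by equally many private opponents of the other attacker. This changes her $u$ and $\mu$ by $o(1)$.

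We may therefore label the two attackers $0$ and $1$ and assume $N_0\subsetneq N_1$, the case of equality being trivial. Then $\zeta_1\le\zeta_0+o(1)$, and $d=u_1-u_0\ge0$ is bounded.

For $l\in N_0$ we have $g_{1l}\ge g_{0l}$. So $N_1\setminus N_0$ supplies a share at most $1-e^{-pd}\le pd$ of $C_1$. On that set $\tau_{1l}\ge1/p-o(1)$, by (3) and Lemma 4.

The logarithmic derivative of $g(1-\tau)$ is at most $2$ in absolute value, and $C_1=e^{pd}C_0$. Hence, for $l\in N_0$,
$$
g_{1l}(1-\tau_{1l})/C_1\le g_{0l}(1-\tau_{0l})/C_0 .
$$
Summing over $N_1$,
$$
p-\bar\tau_1\le p-\bar\tau_0+(p-1)d+o(1)\le(1+d)(p-\bar\tau_0)+o(1).
$$
Also $t_1\le t_0-d+o(1)$, so $\sinh t_1\le e^{-d}\sinh t_0+o(1)$. Multiplying the two bounds gives
$$
q\le(1+d)e^{-d}q+o(1).
$$
Thus $d=o(1)$. The share of $N_1\setminus N_0$ is then $o(1)$, and so $\mu_1-\mu_0=o(1)$.

*Step 2: the first-order gain from imitation.* Suppose $N_i\ne N_j$ along a subsequence, and put
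$$
\eta=|N_i\triangle N_j|/C_*\ \ge\ 1/C_* .
$$
Give $i$ the mass $1+\theta$ and $j$ the mass $1-\theta$, for $|\theta|<1$. Each of their targets has a second opponent, since otherwise she would not be weaker. So Lemma 2 extends the solution continuously to $\theta=\pm1$.

At $\theta=1$ player $j$ has copied $i$, and at $\theta=-1$ player $i$ has copied $j$. Stability requires
$$
\Pi_i(1)\le\Pi_j(0),\qquad \Pi_j(-1)\le\Pi_i(0).\tag{16}
$$

Set $g$, $g'$ and $\psi$ equal to zero on absent links. Then $b_l=g_{il}-g_{jl}$ and $b_i=b_j=0$. As long as the indices stay within one of their initial values,
$$
\sum_l(g_{il}^2+g_{jl}^2)/C_l=O(1).\tag{17}
$$
By (7) and (4), every $\delta_l$ is then $O(C_*^{-1/2})$. So all indices move by $o(1)$ over the whole path. In particular, private opponents have index $\zeta_j+o(1)$ throughout.

Let $\varepsilon=|u_i-u_j|+|\mu_i-\mu_j|$, which is $o(1)$. At a common own index, the sums $\sum g$ and $\sum g\tau$ over $N_i$ differ from those over $N_j$ by $O(\eta C_*)$. The function $\log\sum_lg(u_l-u)-pu$ has slope at most $-1$ in $u$. So $\varepsilon=O(\eta)$ as well, and hence $\varepsilon^2=o(\eta)$.

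For private $l$ we have $|b_l|=g(t_j)+o(1)$ and $C_l\asymp C_*$. For common $l$, each of $b_l$, $\psi_{il}-\psi_{jl}$ and $g'_{li}-g'_{lj}$ is $O(\varepsilon g_{jl})$. By (7) and (17),
$$
E\asymp\|b\|^2\asymp\eta,\qquad \|g'_{\cdot i}-g'_{\cdot j}\|=O(\sqrt\eta),\qquad \|\psi_{i\cdot}-\psi_{j\cdot}-2\Lambda b\|=o(\sqrt\eta),
$$
where $\Lambda=1+\mu_j\tau(t_j)\ge1$. Therefore
$$
\dot\Pi_i(0)-\dot\Pi_j(0)=2\Lambda E+o(\eta)\ge c\eta.\tag{18}
$$

*Step 3: second derivatives are $o(\eta)$.* For $k\in\{i,j\}$, (4), (7) and (17) give
$$
|\delta_k|=O(\sqrt\eta/C_*),\qquad \sum_lg_{kl}(\delta_l^2+\delta_k^2)=O(\eta/C_*).\tag{19}
$$
Differentiating the equations twice gives $M\ddot u=\tilde b$, where
$$
\frac{\tilde b_l}{m_l}=-p^2C_l\delta_l^2+\sum_{k\in N_l}m_kg''_{lk}(\delta_k-\delta_l)^2-2(g'_{li}-g'_{lj})\delta_l+2(g'_{li}\delta_i-g'_{lj}\delta_j).
$$
For $l\in\{i,j\}$ this is $O(\eta/C_*)$ by (19).

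Over the other players, the absolute values of the first three terms sum to $O(E)+O(\sqrt{\eta E})=O(\eta)$. They therefore contribute $O(\eta/\sqrt{C_*})$ to $\|\tilde b\|$. The last term contributes $O(\sqrt\eta/C_*)$, which is also $O(\eta/\sqrt{C_*})$ because $\eta\ge1/C_*$. So $\|\tilde b\|=o(\eta)$.

By (7) and (17), $\sum_lg_{kl}|\ddot u_l|=o(\eta)$ for $k\in\{i,j\}$. Row $k$ then gives $C_k\ddot u_k=o(\eta)$. Differentiating $\Pi_k=\sum_l\tau_{kl}-\kappa C_k$ twice and using (19), we get $\ddot\Pi_k=o(\eta)$ uniformly in $\theta$. With (18),
$$
\Pi_i(1)-\Pi_i(0)+\Pi_j(-1)-\Pi_j(0)\ge c\eta-o(\eta)>0.
$$
This contradicts (16). So all attackers have the same neighborhood $V$.

*Step 4: there is nobody else.* Suppose some player is outside $A\cup V$, and let $k$ be the strongest such player. She is targeted by a stronger player $l$, who must lie in $V$. By Proposition 2 and Lemma 4,
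$$
u_k\ge u_l+c\ge\zeta_j+c-o(1).
$$
Since $k\notin N_j$, this contradicts Lemma 4. The remaining parts of (S) also follow from Lemma 4. ∎

**Lemma 6.** *Let $N$ be partitioned into non-empty sets $A$ and $V$, where every member of $A$ has neighborhood $V$. Suppose the loads in $V$ tend to infinity and $u_l-u_A\ge2/p$ for all $l\in V$. Then for large $n$ both ends of any link inside $V$ gain from its deletion.*

**Proof.** Let $a=|A|$ and $v=|V|$. Let $k$ be the weakest member of $V$, and put $t=u_k-u_A$. For every $l\in V$,
$$
C_l\ge a\,g(t)\ge C_k-v/4.
$$
Also $v\,g(t)\le C_A=e^{-pt}C_k$. Since $e^{-pt}\cosh^2(t/2)$ is decreasing,
$$
v/4\le e^{-pt}\cosh^2(t/2)\,C_k\le e^{-2}\cosh^2(1/2)\,C_k<0.173\,C_k .
$$
So any two indices in $V$ differ by less than $0.19/p$.

Take a link $ij$ inside $V$ and the path from the proof of Proposition 2. The maximum of $|\delta_l|$ is attained at $i$ or $j$, so it is $o(1)$ by (7) and (9). Thus (13) applies along the whole path with $\sigma=0.05$ and $\omega=o(1)$. For large $n$ it gives
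$$
\lambda>0.39/p>2\sinh(0.19/p).
$$
The claim follows from (2). ∎

Let $K_{a,v}$ now denote the profile in which $a$ players target the remaining $v\ge1$, who target nobody. By (1), $u_V-u_A=\frac1p\log(a/v)$ in this network.

**Lemma 7.** *Consider $K_{a,v}$ with $a+v\to\infty$ and $a/v\to R\in[R^*,\infty]$. For large $n$ no victim has a profitable deviation, and every best reply $T$ of an attacker is a subset of $V$. If $R>R^*$ then $T=V$. If $R=R^*$ then $|T|=v-o(v)$.*

**Proof.** *Victims.* Add any links inside $V$. Then $C_A\le v/4$. If some victim $l$ had $t=u_l-u_A\le0$, we would have
$$
e^{pt}v/4\ge C_l\ge ae^t/4,
$$
which is impossible as $a>v$. For the strongest victim $l$, $C_l\ge a\,g(t)$ and $C_A\le v\,g(t)$. By (3), $e^{pt}\ge a/v>e^2$. By (6), $C_l\to\infty$. So Lemma 6 applies, and a deviating victim gains by deleting her new links one at a time.

*Attackers.* Let $T$ be a best reply of $i\in A$, and work in the resulting network. By Corollary 1, all opponents of $i$ are weaker than $i$. We make three observations. The first two use the fact that $e^{-u}g(x-u)$ decreases in $u$.

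(a) *If $T\supseteq V$, then $T=V$.* Otherwise some $k\in T\cap A$ has $u_k>u_i$, while
$$
e^{(p-1)u_i}\ge e^{-u_i}\Bigl(g_{ik}+\sum_{l\in V}g_{il}\Bigr)>e^{-u_k}\Bigl(g_{ik}+\sum_{l\in V}g_{kl}\Bigr)=e^{(p-1)u_k}.
$$

(b) *All loads in $A$ are at most $(v+1)/4$, and victims' loads differ by at most $1/2$.* The first claim is clear for players other than $i$. It holds for $i$ because either $T\subseteq V$ or $i$ is stronger than another member of $A$. For victims $l\in T$ and $k\notin T$ we have $C_l\ge C_k$ and
$$
C_l-g_{il}\le C_l^{1/p}C_k^{1-1/p}\le\tfrac1pC_l+\bigl(1-\tfrac1p\bigr)C_k ,
$$
which gives the second claim.

(c) *If victims' loads are $O(v)$, then all players other than $i$ have loads of order $v$, and $a=O(v)$.* The strongest player $k\ne i$ has at least $v$ opponents other than $i$. So $C_k\ge cv(C_k/v)^{1/p}$, and $C_k$ is of order $v$. Then $g$ is bounded below on all links not involving $i$, and each victim's load is at least of order $a$.

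Suppose $R=\infty$. By (b) and (c), victims' loads divided by $v$ tend to infinity. By (2) and (9), $i$ would gain from adding any missing victim. So $T=V$ by (a).

Suppose $R<\infty$, so that (c) applies, and suppose $T$ misses a victim along a subsequence. Then $C_i\ge cv$, since otherwise adding that victim would be profitable. So Lemma 4 applies to $i$.

A link to $i$ contributes at most $1/4$ to any other load. Hence the other attackers have a common index up to $o(1)$, and so do the victims. Divide their equations by $v$ and pass to the limit. By uniqueness in Lemma 2, these indices are within $o(1)$ of their original values $u_A$ and $u_V$.

Since a victim is missing, $\zeta_i\ge u_V-o(1)$. So $T\subset V$, and $\zeta_i=u_V+o(1)$. It follows that $\bar\tau_i=\tau(t_i)+o(1)$, and thus $t_i=t^*+o(1)$. As $T\subset V$, we also have $u_i\le u_A+o(1)$. Therefore
$$
t^*\le\tfrac1p\log R=u_V-u_A+o(1)\le u_V-u_i+o(1)=t^*+o(1).
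$$
This forces $R=R^*$ and $u_i=u_A+o(1)$. By (1), $|T|=v-o(v)$. ∎

**Proof of Proposition 3.** The empty profile is stable: a deviator becomes the center of a star, is no stronger than her targets, and earns a negative payoff.

Any sequence of non-empty stable networks with $n\to\infty$ has a subsequence covered by Lemma 3 or Lemma 5. By property (S), (3) and Lemma 6, its networks are eventually of the form $K_{a,v}$ with $a/v\ge R^*-o(1)$. So all sufficiently large non-empty stable networks have this form.

By Lemma 7, $K_{a,v}$ is eventually stable if $a/v$ has a limit above $R^*$. It remains to treat $a/v\to R^*$.

Write $R=a/v$ and $\epsilon=1/v$. Suppose one attacker spares a fraction $x$ of the victims. Subtract $\frac1p\log v$ from all indices. Let $u_0$, $u_A$, $u_1$, $u_2$ belong to the deviator, the other attackers, the retained victims and the spared victims. Then
$$
\begin{aligned}
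e^{pu_0}&=(1-x)\,g(u_1-u_0),\\
e^{pu_A}&=(1-x)\,g(u_1-u_A)+x\,g(u_2-u_A),\\
e^{pu_1}&=(R-\epsilon)\,g(u_1-u_A)+\epsilon\,g(u_1-u_0),\\
e^{pu_2}&=(R-\epsilon)\,g(u_2-u_A).
\end{aligned}
$$
With $t=u_1-u_0$, the deviator earns $v\Psi$, where
$$
\Psi(x,\epsilon,R)=(1-x)\bigl(\tau(t)-\kappa g(t)\bigr).
$$
By Lemma 2, $\Psi$ is analytic near $(0,0,R^*)$. The first equation gives $(p-\tau)\,\partial_xt=p\,\partial_xu_1+1/(1-x)$, and so
$$
-\Psi_x=\Phi(t)-2(1-x)g\Bigl(1+\frac{q\tau}{p-\tau}\Bigr)\partial_xu_1,\qquad \Phi(t)=\frac{2g\,(\chi(t)-q)}{p-\tau}.\tag{20}
$$
At $t=t^*$ we have $\Phi=0$, $1+q\tau/(p-\tau)=\cosh t^*$, and
$$
\Phi'=\frac{2g\,(p\cosh t^*-\sinh t^*)}{p-\tau}>0 .
$$

For $\epsilon=0$, $u_1$ does not depend on $x$. Hence
$$
\Psi_{xx}(0,0,R^*)=-\Phi'/(p-\tau)<0,
$$
so $\Psi$ is concave in $x$ nearby. By Lemma 7, the profile is therefore stable if and only if sparing one victim is unprofitable:
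$$
H(\epsilon,R):=\frac{\Psi(0,\epsilon,R)-\Psi(\epsilon,\epsilon,R)}{\epsilon}\ge0 .
$$
The function $H$ is analytic near $(0,R^*)$.

At $x=0$ we have $u_0=u_A$ and $t=\frac1p\log R$. Moreover
$$
u_2-u_1=-\frac{\epsilon}{R(p+\tau)}+O(\epsilon^2),\qquad \partial_xu_0=-\frac1{p-\tau}+O(\epsilon).
$$
Differentiating the second and third equations at $x=0$ gives, up to $O(\epsilon^2)$,
$$
(p-\tau)\,\partial_xu_A+\tau\,\partial_xu_1=\frac{\tau\epsilon}{R(p+\tau)},\qquad
(p+\tau)\,\partial_xu_1-\tau\,\partial_xu_A=-\frac{\tau\epsilon}{R(p-\tau)}.
$$
Thus
$$
\partial_xu_1=-\frac{\tau\epsilon}{pR(p+\tau)}+O(\epsilon^2).
$$

Now $H=-\Psi_x-\frac\epsilon2\Psi_{xx}+O(\epsilon^2)$, with the derivatives taken at $x=0$. Using (20), and evaluating the coefficients at $t^*$,
$$
H=\Phi'\,\frac{R-R^*}{pR^*}+\epsilon\Bigl[\frac{\Phi'}{2(p-\tau)}+\frac{2g\tau\cosh t^*}{pR^*(p+\tau)}\Bigr]+O\bigl(\epsilon^2+(R-R^*)^2\bigr).
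$$
By the implicit function theorem, near $(0,R^*)$ we have $H\ge0$ if and only if $R\ge\hat R(\epsilon)$. Here $\hat R$ is analytic and
$$
\hat R(\epsilon)=R^*-\xi\epsilon+O(\epsilon^2).
$$
So stability is equivalent to
$$
n\ \ge\ v+v\hat R(1/v)=(1+R^*)v-\xi+O(1/v).
$$
The right side is increasing for large real $v$. Let $v^*(n)$ be the large value of $v$ at which equality holds. It has the stated expansion.

Along every sequence on which $a/v$ converges in $[0,\infty]$, stability of $K_{a,v}$ is now eventually equivalent to $v\le v^*(n)$. Every sequence has such a subsequence, so the equivalence holds for all large $n$. ∎

### Proofs of Claims from Section 4

**Proof of Proposition 4.** Part 1 follows from (3).

For part 2, fix $\gamma$. Differentiating $\gamma^{-1}\sinh t^*-(\cosh t^*-1)/q=1$ gives
$$
q\,\frac{dt^*}{dq}=-\frac{\cosh t^*-1}{p\cosh t^*-\sinh t^*}>-t^*.
$$
So $\log R^*=qt^*/\gamma$ increases in $q$, and $q$ decreases in $\alpha$. Since $\sinh t^*\ge\gamma$, we have $R^*\to\infty$ as $\alpha\to1$.

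For part 3, (3) gives $\tau^*=\gamma/2$. Hence $\log R^*=\frac4\gamma\operatorname{artanh}\frac\gamma2$, which increases from $2$ to $\log9$ on $(0,1]$. ∎
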